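\documentclass{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{mainthm}{Theorem}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\grad}{\operatorname{grad}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Parallel Focal Structure and Equidistance}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of T\"oben's theorem that a properly immersed submanifold with parallel focal structure and finite normal holonomy induces a singular Riemannian foliation admitting sections. We first show that the parallel and focal manifolds are equidistant, by differentiating the distance to one of them almost everywhere. Embeddedness, transnormality and differentiability are then read off from the distance functions. Neither a blow-up nor an analysis of focal leaves is needed.
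\end{abstract}
\maketitle

\section{Introduction}
An isoparametric submanifold of Euclidean space decomposes the ambient space into its parallel and focal manifolds (\cite{PT}), and so does an equifocal submanifold of a simply connected symmetric space of compact type (\cite{TT}). Both have parallel focal structure, a notion that goes back to Ewert \cite{E}. T\"oben \cite{T} established such a decomposition in arbitrary complete ambient spaces and showed that it is a singular Riemannian foliation. We derive his theorem from elementary properties of distance functions.

Throughout, $N$ is a complete connected Riemannian manifold, $\varphi:M\to N$ is an isometric immersion of a connected manifold, and $\eta:\nu M\to N$ is its normal exponential map. A {\it section} at $x\in M$ is a totally geodesic isometric immersion $i_x:\Sigma_x\to N$ of a complete connected manifold, with a base point whose tangent space is mapped onto $\nu_xM$. Sections may intersect themselves.

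\begin{dfn}[\cite{T}]\label{pfs}
We say that $\varphi$ has {\it parallel focal structure} if
\begin{enumerate}
\item the normal bundle $\nu M$ is flat;
\item $\eta\circ v$ has constant rank for each parallel normal field $v$ on a connected open subset of $M$;
\item there is a section at each point of $M$, and whenever a regular value of $\eta$ lies on both $\Sigma_x$ and $\Sigma_y$, we have $i_x=i_y\circ\alpha$ for an isometry $\alpha:\Sigma_x\to\Sigma_y$.
\end{enumerate}
\end{dfn}

For $v\in\nu M$ let $M_v$ be the set of points $\eta(v')$, where $v'$ runs through the normal parallel translates of $v$ along curves in $M$. These sets are the {\it parallel and focal manifolds}. They form a {\it global foliation} if they cover $N$ and any two of them are equal or disjoint.

\begin{dfn}[\cite{Mo}]
A partition of $N$ into connected injectively immersed submanifolds, called {\it leaves}, is a {\it singular Riemannian foliation} if it has the following two properties.
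\begin{enumerate}
\item (Transnormality) A geodesic that is normal to one leaf is normal to all leaves it meets.
\item (Differentiability) Each vector tangent to a leaf extends to a smooth vector field on $N$ that is everywhere tangent to the leaves.
\end{enumerate}
It {\it admits sections} if each normal space of a leaf of maximal dimension is a tangent space of a complete totally geodesic immersed submanifold that meets all leaves, and only orthogonally.
\end{dfn}

\begin{mainthm}[{\cite[Theorem 3.17]{T}}]
Suppose that $\varphi:M\to N$ is proper and has parallel focal structure and finite normal holonomy. Then
\begin{enumerate}
\item[(a)] $\F=\{M_v\mid v\in\nu M\}$ is a global foliation of $N$;
\item[(b)] each $M_v$ is a closed embedded submanifold, which the sections meet only orthogonally;
\item[(c)] $\F$ is a singular Riemannian foliation admitting sections.
\end{enumerate}
\end{mainthm}

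In particular this applies when $M$ is closed and embedded. The converse, that the leaves of maximal dimension of such a foliation have parallel focal structure, is due to Alexandrino \cite{A2}.

We know of two earlier proofs. T\"oben studies the regular points of the sections, using a density statement from his thesis \cite{T0}, constructs a bifoliated blow-up of $N$ in a Grassmann bundle, and analyzes the fibration of $M$ by focal leaves. The closest work is Alexandrino's proof for globally flat normal bundle in \cite[Section 6]{A3}, which avoids the blow-up. It takes the density of the regular points in each section as known and uses focal leaves to show that a slice is a union of local sections. Local equidistance and the remaining assertions are deduced from this, with details referred to \cite{A1}.

We proceed in the opposite order. The gradient of the distance to a nonfocal $M_v$ is almost everywhere tangent to the sections, so this distance is constant on every $M_w$. By continuity the same is true for focal $M_v$, and (a) follows before anything is known about the structure of the focal manifolds. Part (b) is then a fact about equidistant partitions, and (c) comes from a formula for the nearest point projection. Apart from textbook Riemannian geometry we use only the theorems of Sard, Fubini and Rademacher.

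Section 2 contains the metric fact behind (b). In section 3 we collect properties of the sections (3.1) and prove equidistance, and with it (a) and (b) (3.2). Section 4 proves (c).

\section{Equidistant Partitions}
This section does not involve $\varphi$.

\begin{dfn}
A partition of $N$ into closed sets, again called leaves, is {\it equidistant} if for any two leaves $L,L'$ the function $d(\,\cdot\,,L')$ is constant on $L$.
\end{dfn}

Since $N$ is complete, every point of $L$ is then joined to $L'$ by a geodesic of length $d(L,L')$.

\begin{prop}\label{embedded}
Let $L$ be a leaf of an equidistant partition, and suppose that $L$ is the image of a proper smooth map $\psi:M\to N$ of constant rank. Then $L$ is an embedded submanifold, and $T_{\psi(x)}L=d\psi(T_xM)$ for all $x\in M$.
\end{prop}
\begin{proof}
By the rank theorem, each point of $M$ has a neighborhood that $\psi$ maps submersively onto an embedded submanifold $P$ of $N$. We call such a $P$ a {\it sheet}. All sheets have the same dimension. A point $p\in P$ is {\it good} if $P$ is a neighborhood of $p$ in $L$. We have to show that all points of all sheets are good.

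The good points are dense in $P$. Indeed, as $\psi$ is proper, $L$ is a locally finite union of compact sets $C_j$, each contained in a sheet $P_j$. The boundaries in $P$ of the sets $C_j\cap P$ have a nowhere dense union. Let $p\in P$ lie outside this union. If $p\in C_j$, then $P_j$ contains a neighborhood of $p$ in $P$, so the two sheets, being of equal dimension, agree near $p$. Hence $p$ is good.

At a good point $p\in P$, the tubular neighborhood theorem gives
\begin{equation}\label{minimal}
d(\exp u,L)=\|u\|
\end{equation}
for all sufficiently short $u\in\nu_pP$. Fix one good point $p_0$ and $\eps>0$ such that \eqref{minimal} holds at $p_0$ for $\|u\|\le\eps$. We claim that the same $\eps$ works at any good point $p$.

Let $\gamma$ be a unit speed normal geodesic starting at $p$. Choose $t\in(0,\eps)$ so small that the leaf $L'$ through $\gamma(t)$ has distance $t$ from $L$. There is a unit speed geodesic $\gamma_0$ from $p_0$ with $\gamma_0(t)\in L'$, and it is normal to $L$ because it realizes $d(L,L')$. The leaf $L''$ through $\gamma_0(\eps)$ satisfies
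$$
d(L,L'')=\eps,\qquad d(L',L'')\le\eps-t.
$$
Follow $\gamma|[0,t]$ by a shortest geodesic from $\gamma(t)$ to $L''$. This curve joins $L$ to $L''$ and has length at most $\eps$. So it is a shortest curve, has no corner, and equals $\gamma|[0,\eps]$. This proves the claim.

By density and continuity, \eqref{minimal} holds for all $u\in\nu P$ with $\|u\|\le\eps$. The endpoints of these vectors form a neighborhood of $P$ in $N$, and by \eqref{minimal} this neighborhood meets $L$ only in $P$.
\end{proof}

\begin{rem}
Prolonging shortest geodesics by moving to another point of the leaf is a familiar device in the theory of submetries. The proposition is an elementary relative of the theorem that fibers of submetries of Riemannian manifolds have positive reach (\cite{L}, \cite{KL}), which we do not use.
\end{rem}

\section{Submanifolds with Parallel Focal Structure}
\subsection{Section Planes}
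From now on $\varphi$ is as in the Theorem. Passing to the normal holonomy covering of $M$ changes neither the sets $M_v$, nor the sections, nor the regular values of $\eta$. It preserves properness because the covering is finite. So we may assume that $\nu M=M\times V$, where $V$ is the Euclidean space of global parallel normal fields. We write
$$
\eta_v(x)=\eta(x,v)=\exp v(x),\qquad M_v=\eta_v(M).
$$
Each $\eta_v$ has constant rank, since $M$ is connected. It is proper, since $\varphi$ is proper and
\begin{equation}\label{bounded}
d(\eta_v(x),\varphi(x))\le\|v\|.
\end{equation}
In particular $M_v$ is closed. The map $\eta$ is onto, because each point of $N$ is reached from the closed set $\varphi(M)$ by a shortest geodesic, and this geodesic is normal.

By a {\it section plane} at $q\in N$ we mean a subspace $(i_x)_*T_s\Sigma_x$ with $i_x(s)=q$. Let $\Pi(x,v)$ be the parallel translate of $\nu_xM$ along $t\mapsto\eta(x,tv)$, $0\le t\le1$. This is a section plane at $\eta(x,v)$, and it depends continuously on $(x,v)$. As sections are complete and totally geodesic, every section plane has this form, and a geodesic that is tangent to a section plane at one time is so at all times.

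The first lemma is well known, see \cite[Proposition 2.2]{HLO} or \cite[Lemma 3.2]{T}.

\begin{lemma}\label{orthogonal}
We have $d\eta_v(T_xM)\subset\Pi(x,v)^\perp$, with equality if $d\eta_v$ is injective at $x$.
\end{lemma}
\begin{proof}
For $a\in T_xM$, the field $J(t)=d\eta_{tv}(a)$ is a Jacobi field along $\gamma(t)=\eta(x,tv)$. Both $J(0)=\varphi_*a$ and $J'(0)=\nabla_av$ are orthogonal to $\nu_xM$. The planes $\Pi(x,tv)$ are parallel along $\gamma$, and they are invariant under the self-adjoint operator $R(\,\cdot\,,\dot\gamma)\dot\gamma$ because $\Sigma_x$ is totally geodesic. Their orthogonal complements have the same two properties, so $J$ stays in these complements. The last assertion follows by comparing dimensions.
\end{proof}

Focal points are isolated along a normal geodesic (see e.g.\ \cite[Chapter 11]{BC}). That is, for fixed $(x,v)$ the point $(x,tv)$ is critical for $\eta$ only for a discrete set of $t$. This has two consequences.
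\begin{enumerate}
\item[(F1)] By Fubini's theorem the critical points of $\eta$ form a null set. So the regular points are dense, and preimages of null sets under $\eta$ are null sets.
\item[(F2)] For $t$ outside a discrete set, $\eta_{tv}$ is an immersion at $x$, and hence everywhere because its rank is constant. So the $v$ for which $\eta_v$ is an immersion are dense in $V$.
\end{enumerate}

The uniqueness in Definition \ref{pfs}(3) enters only through the next lemma. The point of its proof is to rule out self-intersections of a single section.

\begin{lemma}\label{generic}
For almost every $z\in M\times V$, the only section plane at $\eta(z)$ is $\Pi(z)$.
\end{lemma}
\begin{proof}
Call $s\in\Sigma_x$ a {\it crossing} if $\Sigma_x$ has another tangent plane at $i_x(s)$ besides $(i_x)_*T_s\Sigma_x$. The crossings form a null set in $\Sigma_x$. To see this, cover $\Sigma_x$ by countably many embedded pieces. If two pieces $A,B$ meet at $q$ with different tangent planes, then some function vanishing on $B$ near $q$ has nonzero differential on $T_qA$. So near $q$ the set $A\cap B$ lies in a hypersurface of $A$.

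The set of $z$ for which the assertion fails is measurable, being a projection of the $\sigma$-compact set $\{(z,z')\mid\eta(z)=\eta(z'),\ \Pi(z)\ne\Pi(z')\}$. By Sard's theorem and (F1) we need only consider those $z=(x,v)$ in it for which $\eta(z)$ is a regular value. By Definition \ref{pfs}(3), all section planes at $\eta(z)$ are then tangent planes of $\Sigma_x$. So the map $V\to\Sigma_x$, $w\mapsto\exp^{\Sigma_x}w(x)$, sends $v$ to a crossing, and it is a local diffeomorphism at $v$ because $z$ is regular. For each $x$ such $v$ form a null set, and Fubini's theorem finishes the proof.
\end{proof}

\subsection{Equidistance}
The following proposition is the main step.

\begin{prop}\label{equidistant}
For all $v,w\in V$, the function $d(\,\cdot\,,M_v)$ is constant on $M_w$.
\end{prop}
\begin{proof}
Assume first that $\eta_v$ is an immersion, and put $f=d(\,\cdot\,,M_v)$. By Rademacher's theorem, (F1) and Lemma \ref{generic}, for almost every $(x,w)$ the function $f$ is differentiable at $q=\eta(x,w)$ and $\Pi(x,w)$ is the only section plane at $q$. We claim that then
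$$
\grad f(q)\in\Pi(x,w).
$$
If $f(q)=0$, the gradient vanishes. Otherwise let $\gamma$ be a unit speed shortest geodesic from $M_v$ to $q$, starting at $\eta_v(y)$. It starts orthogonally to $d\eta_v(T_yM)$, hence in $\Pi(y,v)$ by Lemma \ref{orthogonal}. Its velocity at $q$ therefore lies in a section plane, which must be $\Pi(x,w)$. This velocity is $\grad f(q)$, because $f$ is $1$-Lipschitz and grows with unit rate along $\gamma$. The claim follows.

By Lemma \ref{orthogonal}, the locally Lipschitz function $f\circ\eta$ on $M\times V$ thus has derivative zero in the directions of $M$ almost everywhere. As $M$ is connected, $f(\eta(x,w))$ does not depend on $x$.

The general case follows from (F2), since $d(q,M_v)=\min_y d(q,\eta(y,v))$ is continuous in $v$. Indeed, for bounded $v$, \eqref{bounded} and the properness of $\varphi$ confine the minimizing $y$ to a compact set.
\end{proof}

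\begin{corollary}\label{partition}
The family $\F$ is an equidistant partition of $N$ into closed embedded submanifolds. Every section plane is normal to the leaf through its base point.
\end{corollary}
\begin{proof}
The sets $M_v$ are closed and cover $N$. If $M_w$ meets $M_v$, then $d(\,\cdot\,,M_v)$ vanishes on $M_w$, so $M_w\subset M_v$, and equality holds by symmetry. Thus $\F$ is an equidistant partition. By Proposition \ref{embedded}, applied to $\eta_v$, the leaf $M_v$ is embedded, with tangent space $d\eta_v(T_xM)$ at $\eta_v(x)$. This space is orthogonal to $\Pi(x,v)$ by Lemma \ref{orthogonal}.
\end{proof}

This proves parts (a) and (b) of the Theorem.

\section{The Singular Riemannian Foliation}
Let $L$ be a leaf of $\F$. Since $L$ is closed and embedded, it has a tubular neighborhood $T$ on which the function $h=\frac12d(\,\cdot\,,L)^2$ and the nearest point projection $\rho:T\to L$ are smooth. They are related by
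\begin{equation}\label{projection}
\rho(q)=\exp_q(-\grad h(q)).
\end{equation}

\begin{lemma}\label{tube}
Every section plane at a point $q\in T$ contains $\grad h(q)$ and is contained in $\ker d\rho_q$.
\end{lemma}
\begin{proof}
Let $\eta(x,w)\in T$. As $h$ is constant on leaves, $\grad h$ is orthogonal to $d\eta_w(T_xM)$. If $(x,w)$ is a regular point of $\eta$, Lemma \ref{orthogonal} gives $\grad h\in\Pi(x,w)$. By (F1) and continuity this holds for all $(x,w)\in\eta^{-1}(T)$, which is the first assertion.

Hence for any section $i:\Sigma\to N$ there is a smooth vector field $Y$ on $i^{-1}(T)$ with $i_*Y=(\grad h)\circ i$. As $\Sigma$ is complete and totally geodesic, \eqref{projection} gives
$$
\rho\circ i=i\circ\exp^\Sigma(-Y).
$$
The differential of the left side takes values in tangent spaces of $L$, and that of the right side takes values in section planes. These are orthogonal by Corollary \ref{partition}, so $d(\rho\circ i)=0$.
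\end{proof}

\begin{proof}[Proof of part {\rm(c)} of the Theorem]
{\it Transnormality.} Let $\gamma$ be a geodesic that starts normally to a leaf $L$. For small $t>0$ we have $t\dot\gamma(t)=\grad h(\gamma(t))$. There is a section plane at $\gamma(t)$ because $\eta$ is onto, and it contains $\dot\gamma(t)$ by Lemma \ref{tube}. So $\gamma$ is tangent to section planes at all times, and by Corollary \ref{partition} it is normal to all leaves it meets. Considering the time $0$, we also obtain
\begin{equation}\label{normal}
\nu_pL=\bigcup\{\Pi\mid\Pi\text{ is a section plane at }p\}
\end{equation}
for every leaf $L$ and every $p\in L$.

{\it Differentiability.} Given $e\in T_pL$, choose a smooth function $g$ on $L$ with gradient $e$ at $p$, and put $X=\grad(g\circ\rho)$ on $T$. Then $X_p=e$, since $d\rho_p$ is the orthogonal projection onto $T_pL$. The field $X$ is orthogonal to $\ker d\rho$, and so to all section planes by Lemma \ref{tube}. By \eqref{normal} it is everywhere tangent to the leaves. Multiplying $X$ by a cutoff function that equals $1$ at $p$ gives the required field on $N$.

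{\it Sections.} Each $\Sigma_x$ meets each $M_v$, namely in $\eta(x,v)$, and all intersections are orthogonal by Corollary \ref{partition}. The maximal dimension of a leaf is $\dim M$, attained by $M_0=\varphi(M)$. At a point of a leaf of this dimension, a section plane is contained in the normal space and has the same dimension, so the two are equal.
\end{proof}

\begin{rem}
Fields orthogonal to the fibers of a tube also give differentiability in \cite{T} and \cite{A3}. In those papers, however, a version of \eqref{normal} has to be proved from the focal leaves before $\F$ is known to be a partition (\cite[Lemma 3.15]{T}, \cite[Proposition 6.4]{A3}). Here it is a consequence of equidistance.
\end{rem}

\begin{thebibliography}{HLO}
\bibitem[A1]{A1} M. M. Alexandrino, {\it Integrable Riemannian submersion with singularities}, Geom. Dedicata {\bf 108} (2004), 141--152.
\bibitem[A2]{A2} M. M. Alexandrino, {\it Singular Riemannian foliations with sections}, Illinois J. Math. {\bf 48} (2004), 1163--1182.
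\bibitem[A3]{A3} M. M. Alexandrino, {\it Generalizations of isoparametric foliations}, Mat. Contemp. {\bf 28} (2005), 29--50; arXiv:math/0411103.
\bibitem[BC]{BC} R. L. Bishop and R. J. Crittenden, {\it Geometry of Manifolds}, Academic Press, New York, 1964.
\bibitem[E]{E} H. Ewert, {\it Equifocal submanifolds in Riemannian symmetric spaces}, Dissertation, Universit\"at zu K\"oln, 1998.
\bibitem[HLO]{HLO} E. Heintze, X. Liu and C. Olmos, {\it Isoparametric submanifolds and a Chevalley-type restriction theorem}, in: Integrable Systems, Geometry, and Topology, AMS/IP Stud. Adv. Math. {\bf 36} (2006), 151--190; arXiv:math/0004028.
\bibitem[KL]{KL} V. Kapovitch and A. Lytchak, {\it The structure of submetries}, Geom. Topol. {\bf 26} (2022), 2649--2711.
\bibitem[L]{L} A. Lytchak, {\it Allgemeine Theorie der Submetrien und verwandte mathematische Probleme}, Bonner Math. Schriften {\bf 347}, 2002.
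\bibitem[Mo]{Mo} P. Molino, {\it Riemannian Foliations}, Progr. Math. {\bf 73}, Birkh\"auser, Boston, 1988.
\bibitem[PT]{PT} R. S. Palais and C.-L. Terng, {\it Critical Point Theory and Submanifold Geometry}, Lecture Notes in Math. {\bf 1353}, Springer, Berlin, 1988.
\bibitem[TT]{TT} C.-L. Terng and G. Thorbergsson, {\it Submanifold geometry in symmetric spaces}, J. Differential Geom. {\bf 42} (1995), 665--718.
\bibitem[T0]{T0} D. T\"oben, {\it Submanifolds with parallel focal structure}, Dissertation, Universit\"at zu K\"oln, 2003.
\bibitem[T]{T} D. T\"oben, {\it Parallel focal structure and singular Riemannian foliations}, Trans. Amer. Math. Soc. {\bf 358} (2006), 1677--1704; arXiv:math/0403050. Statement numbers refer to the preprint dated June 11, 2004.
\end{thebibliography}

\end{document}
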